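\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Inextensible strings]{Short constructions of generalized solutions for inextensible strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c Seng\"ul and Vorotnikov proved that the equations of an inextensible string have a global admissible Young measure solution for every $1$-Lipschitz initial position attached to the fixed end and every square integrable initial velocity. We prove their theorem in a few lines by writing down a solution. That solution is motionless, which shows how much the definition allows. We therefore give a second short proof, based on a globally Lipschitz ordinary differential equation in $L^2$, which recovers the classical motion whenever a stable regular one exists. Neither proof needs parabolic theory or smoothing of the data.
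\end{abstract}

\maketitle

\section{Introduction}

A string is called inextensible if no force can change the length of any of its pieces (see \cite{Antman}). When its length and density equal one, its position $\eta(t,s)\in\R^3$ and its tension $\sigma(t,s)\in\R$ obey
\begin{equation}\label{e:pde}
\eta_{tt}=(\sigma\eta_s)_s+g,\qquad |\eta_s|=1,\qquad s\in[0,1],
\end{equation}
where the constant vector $g\in\R^3$ is the gravity. We prescribe the initial data
\begin{equation}\label{e:ic}
\eta(0,s)=\alpha(s),\qquad \eta_t(0,s)=\beta(s),
\end{equation}
and the boundary conditions of a whip, free at $s=0$ and fixed at $s=1$:
\begin{equation}\label{e:bc}
\sigma(t,0)=0,\qquad \eta(t,1)=0.
\end{equation}

The theory of regular solutions is local in time. Reeken \cite{Reeken} treats an infinite hanging string near its equilibrium, and Preston \cite{Preston} a finite whip without gravity. Iguchi and Takayama prove well-posedness for the finite string with gravity under a stability condition \cite{IT1}, and also for the closed string \cite{IT2}.

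Global existence for general data is due to \c Seng\"ul and Vorotnikov \cite{SV}, who work with generalized Young measures. They smooth the data, regularize the constitutive law, add viscosity, and solve the resulting quasilinear parabolic system using theorems of Amann and Redlinger. They then estimate the energy and the tension, prove that the regularized nonlinearities converge uniformly, and pass to the limit. We know of no other proof of their theorem. Shi and Vorotnikov \cite{ShV} and Telciyan and Vorotnikov \cite{TV} use a similar regularization for the overdamped equations, and their solutions satisfy the relaxed constraint $|\eta_s|\le1$ that appears below.

We give two independent proofs of the main theorem of \cite{SV}, with the same hypotheses and the same notion of solution. The first is an explicit formula, checked by integration by parts. It works because the concentration measure can carry a force of arbitrary direction, and such a force can hold the string still.

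The second proof is for the reader who wants the solution to come from an actual motion, as it does in \cite{SV}. We penalize the $L^2$-distance from $\eta$ to the convex set of $1$-Lipschitz curves ending at the origin. The approximate problem is then solved by the Picard--Lindel\"of theorem. The key point is that the penalty force comes from a non-negative tension which satisfies the constitutive law \emph{exactly}, so no nonlinearity has to be approximated.

Several ingredients are borrowed. The change of variables, the definition of solution, and the idea of bounding the tension by testing with the position all come from \cite{SV}. The penalty is the Yosida approximation, a classical tool for second order equations with convex constraints; see Schatzman \cite{Schatzman} and Maruo \cite{Maruo}, and Rodrigues and Scala \cite{RS} for a related problem with a gradient constraint. The flexibility of measure-valued solutions is familiar from the Euler equations \cite{SW}. Our comparison with regular solutions is a relative energy argument, cf.\ \cite{Dafermos,BDS}.

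Sections \ref{s:prelim} and \ref{s:setting} fix the notation and recall the definition of solution. Section \ref{s:app} treats the penalized problem and is not needed for the first proof. Section \ref{s:main} contains the theorem and both proofs. In Section \ref{s:ex}, on which neither proof depends, we compare the two solutions with regular ones. References to \cite{SV} are to its arXiv version.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}

We fix $T>0$ and put $\Omega=(0,T)\times(0,1)$. Integrals over $\Omega$ are taken with respect to $ds\,dt$. The scalar product and norm of $X=L^2(0,1;\R^3)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $Lip_1([0,1];\R^3)$ for the set of $1$-Lipschitz curves, and let
\[
K=\{\zeta\in Lip_1([0,1];\R^3):\ \zeta(1)=0\}.
\]
This is a closed convex subset of the unit ball of $X$. Throughout, $\alpha\in K$ and $\beta\in X$.

\subsection{Change of variables}

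If $\sigma\ge0$, then in terms of the velocity $v=\eta_t$ and the contact force $\kappa=\sigma\eta_s$, problem \eqref{e:pde}--\eqref{e:bc} formally reads
\begin{equation}\label{e:vk}
\begin{gathered}
v_t=\kappa_s+g,\qquad v_s=\Big(\frac{\kappa}{|\kappa|}\Big)_t,\\
\kappa|_{s=0}=0,\qquad v|_{s=1}=0,\qquad \frac{\kappa}{|\kappa|}\Big|_{t=0}=\alpha_s,\qquad v|_{t=0}=\beta.
\end{gathered}
\end{equation}
Following \cite{SV}, one removes the discontinuity at $\kappa=0$ by expressing the tangent and the force through a single vector $w\in\R^3$. Put
\[
P(w)=\frac{w}{\max\{1,|w|\}},\qquad H(w)=(|w|-1)_+^2\,P(w).
\]
In \cite{SV} these maps are written $w-H_0^*(w)$ and $H_0(w)$. Suppose that $|\tau|\le1$, that $\sigma\ge0$, and that $|\tau|=1$ if $\sigma>0$. Then
\begin{equation}\label{e:w}
w=(1+\sqrt\sigma)\,\tau\quad\Longrightarrow\quad P(w)=\tau,\quad H(w)=\sigma\tau,\quad |w|^2\le2+2\sigma .
\end{equation}
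With $\gamma=(v,w)\in\R^6$ and
\[
\cA(v,w)=(v,P(w)),\qquad \cB(v,w)=(H(w),v),
\]
the equations in \eqref{e:vk} become $\cA(\gamma)_t=\cB(\gamma)_s+(g,0)$.

\section{Setting in terms of Young measures}\label{s:setting}

\subsection{Generalized Young measures}

A \emph{generalized Young measure} is a triple $(\nu,\lambda,\nu^\infty)$. Here $\nu=(\nu_{t,s})$ is a weakly* measurable family of probability measures on $\R^6$ indexed by $\Omega$, $\lambda$ is a finite non-negative measure on $\overline\Omega$, and $\nu^\infty=(\nu^\infty_{t,s})$ is a weakly* $\lambda$-measurable family of probability measures on the sphere $S^5$. Brackets $\langle\cdot,\cdot\rangle$ denote integration against these probability measures.

A continuous function $F$ on $\R^6$ has the \emph{recession function} $F^\infty$ if $r^{-2}F(r\theta)\to F^\infty(\theta)$ as $r\to\infty$, uniformly in $\theta\in S^5$. Since $|P(w)|\le1$ and $|H(w)-|w|w|\le2|w|$, we have
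\[
\cA^\infty=0,\qquad \cB^\infty(v,w)=(|w|w,0).
\]
The following standard compactness theorem is used only in the second proof.

\begin{thm}[\cite{DM,AB}]\label{t:young}
Every bounded sequence $\gamma_n$ in $L^2(\Omega;\R^6)$ has a subsequence and a generalized Young measure $(\nu,\lambda,\nu^\infty)$ such that, along the subsequence,
\[
\int_\Omega a\,F(\gamma_n)\to\int_\Omega a\,\langle\nu,F\rangle+\int_{\overline\Omega}a\,\langle\nu^\infty,F^\infty\rangle\,d\lambda
\]
for all $a\in C(\overline\Omega)$ and all continuous $F$ having a recession function.
\end{thm}

\subsection{Weak setting of the string problem}

A \emph{test function} is a pair $\varphi=(\phi,\psi)$ with $\phi,\psi\in C^\infty(\overline\Omega;\R^3)$ and
\[
\phi|_{s=1}=\phi_s|_{s=0}=\phi|_{t=T}=0,\qquad \psi|_{s=0}=\psi_s|_{s=1}=\psi|_{t=T}=0 .
\]
The data enter through
\[
\Xi_0(\alpha,\beta,\varphi)=-(\beta,\phi|_{t=0})+(\alpha,\psi_s|_{t=0})-\int_\Omega g\cdot\phi .
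\]

\begin{defn}[{\cite[Definition 3.3]{SV}}]\label{d:sol}
A generalized Young measure $(\nu,\lambda,\nu^\infty)$ is an \emph{admissible Young measure solution} to \eqref{e:vk} if
\begin{equation}\label{e:weak}
\int_\Omega\langle\nu,\cA\rangle\cdot\varphi_t=\int_\Omega\langle\nu,\cB\rangle\cdot\varphi_s+\int_{\overline\Omega}\langle\nu^\infty,\cB^\infty\rangle\cdot\varphi_s\,d\lambda+\Xi_0(\alpha,\beta,\varphi)
\end{equation}
for all test functions $\varphi$, and
\begin{equation}\label{e:adm}
\int_\Omega\langle\nu,|\cdot|^2\rangle+\lambda(\overline\Omega)\le\Theta
\end{equation}
with a constant $\Theta$ that depends only on $T$, $g$, $\|\alpha\|$ and $\|\beta\|$.
\end{defn}

\section{Solvability and uniform bounds for the penalized problem}\label{s:app}

In this section $C$ denotes constants that depend only on $T$, $|g|$ and $\|\beta\|$.

\subsection{Global solvability}

Let $\Pi:X\to K$ be the nearest point projection. As for any closed convex subset of a Hilbert space (see \cite{BC}), $\Pi$ is $1$-Lipschitz,
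\begin{equation}\label{e:proj}
(\zeta-\Pi\zeta,\,q-\Pi\zeta)\le0\qquad\text{for all }\zeta\in X,\ q\in K,
\end{equation}
and $\zeta\mapsto\frac12\|\zeta-\Pi\zeta\|^2$ is Fr\'echet differentiable with gradient $\zeta-\Pi\zeta$.

For $n\ge1$ consider the ordinary differential equation in $X$
\begin{equation}\label{e:ode}
\eta_{tt}=g-n(\eta-\Pi\eta),\qquad \eta(0)=\alpha,\quad \eta_t(0)=\beta .
\end{equation}
Its right-hand side is globally Lipschitz, so it has a unique solution $\eta\in C^2([0,T];X)$. Suppressing the index $n$, we set
\begin{gather*}
v=\eta_t,\qquad p=\Pi\eta,\qquad \tau=p_s,\qquad \rho=\|\eta-p\|,\\
f=n(\eta-p),\qquad \kappa(t,s)=-\int_0^sf(t,r)\,dr,\qquad \sigma=|\kappa| .
\end{gather*}
The functions $p$ and $\kappa$ are continuous on $\overline\Omega$, and $\tau$ is measurable with $|\tau|\le1$. Integration by parts gives
\begin{equation}\label{e:parts}
(f,\zeta)=\int_0^1\kappa\cdot\zeta_s\,ds\qquad\text{for Lipschitz $\zeta$ with }\zeta(1)=0 .
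\end{equation}

\begin{lem}\label{l:law}
For every $t$ and almost every $s$ we have $\kappa=\sigma\tau$, and $|\tau|=1$ if $\sigma>0$.
\end{lem}

\begin{proof}
Fix $t$. Take $q\in K$ with $q_s=\kappa/|\kappa|$ where $\kappa\ne0$ and $q_s=0$ elsewhere. By \eqref{e:parts} and \eqref{e:proj},
\[
\int_0^1\big(|\kappa|-\kappa\cdot\tau\big)\,ds=(f,q-p)\le0 .
\]
The integrand is non-negative because $|\tau|\le1$, so it vanishes almost everywhere. This forces $\tau=\kappa/|\kappa|$ where $\kappa\ne0$.
\end{proof}

\subsection{Bound on the energy}

We have $(f,v)=\frac n2(\rho^2)_t$, and $\rho(0)=0$ since $\alpha\in K$. Multiplying \eqref{e:ode} by $v$ and using $\|\eta-\alpha\|\le\rho+2$, we obtain
\[
\|v\|^2+n\rho^2=\|\beta\|^2+2(g,\eta-\alpha)\le\|\beta\|^2+4|g|+2|g|^2+\tfrac12\rho^2 .
\]
Since also $\|\eta\|\le1+\rho$, it follows that
\begin{equation}\label{e:energy}
\|v\|\le C,\qquad \rho\le Cn^{-1/2},\qquad \|\eta\|\le C\qquad\text{on }[0,T].
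\end{equation}

\subsection{Bound on the tension}

By Lemma \ref{l:law}, \eqref{e:parts} and \eqref{e:ode},
\[
\int_0^1\sigma\,ds=(f,p)=(f,\eta)-n\rho^2\le(g-v_t,\eta)=(g,\eta)+\|v\|^2-(v,\eta)_t .
\]
Integrating in time and using \eqref{e:energy}, we get
\begin{equation}\label{e:tension}
\int_\Omega\sigma\le C .
\end{equation}

\section{Existence of Young measure solutions}

\subsection{Main theorem}\label{s:main}

\begin{thm}[{\cite[Theorem 5.1]{SV}}]\label{t:main}
Let $\alpha\in Lip_1([0,1];\R^3)$ satisfy $\alpha(1)=0$, and let $\beta\in L^2(0,1;\R^3)$. Then \eqref{e:vk} has an admissible Young measure solution.
\end{thm}

\begin{proof}[First proof]
Let $b(s)=\int_0^s\beta(r)\,dr$, and define an $\R^3$-valued measure on $\overline\Omega$ by
\[
\mu=-b(s)\,\delta_0(dt)\,ds-s\,g\,dt\,ds .
\]
Write $\mu=e\lambda$, where $\lambda=|\mu|$ and $|e|=1$, and put
\[
\nu_{t,s}=\delta_{(0,\alpha_s(s))},\qquad \nu^\infty_{t,s}=\delta_{(0,e(t,s))}.
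\]
Since $|\alpha_s|\le1$ and $|b|\le\|\beta\|$, the bound \eqref{e:adm} holds with $\Theta=T+\|\beta\|+T|g|/2$. Moreover,
\[
\langle\nu,\cA\rangle=(0,\alpha_s),\qquad\langle\nu,\cB\rangle=0,\qquad\langle\nu^\infty,\cB^\infty\rangle\lambda=(\mu,0).
\]
Hence \eqref{e:weak} is the sum of the two identities
\[
\int_\Omega\alpha_s\cdot\psi_t=(\alpha,\psi_s|_{t=0}),\qquad 0=\int_{\overline\Omega}\phi_s\cdot d\mu-(\beta,\phi|_{t=0})-\int_\Omega g\cdot\phi .
\]
For the first, integrate in $t$ using $\psi|_{t=T}=0$, and then by parts in $s$ using $\alpha(1)=0$ and $\psi|_{s=0}=0$. For the second, integrate by parts in $s$: the boundary terms vanish because $b(s)$ and $sg$ are zero at $s=0$ and $\phi$ is zero at $s=1$.
\end{proof}

\begin{rem}\label{r:frozen}
In this solution an impulse cancels the initial velocity, and the force $-sg$ then supports the weight. Neither force need be tangent to the string, and Definition \ref{d:sol} does not require it. So the statement of Theorem \ref{t:main} alone does not guarantee that the string moves. The next proof builds a solution from motions that conserve the penalized energy and whose contact force is tangent to the curve $p$.
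\end{rem}

\begin{proof}[Second proof]
For the solution of \eqref{e:ode}, let $\gamma_n=(v,(1+\sqrt\sigma)\tau)$. By Lemma \ref{l:law} and \eqref{e:w},
\[
\cA(\gamma_n)=(v,\tau),\qquad \cB(\gamma_n)=(\kappa,v).
\]
By \eqref{e:w}, \eqref{e:energy} and \eqref{e:tension}, we have $\int_\Omega|\gamma_n|^2\le\Theta$ with $\Theta$ depending only on $T$, $|g|$ and $\|\beta\|$.

Let $\varphi=(\phi,\psi)$ be a test function. Multiplying \eqref{e:ode} by $\phi$ and using \eqref{e:parts}, we find
\[
\int_\Omega v\cdot\phi_t=\int_\Omega\kappa\cdot\phi_s-(\beta,\phi|_{t=0})-\int_\Omega g\cdot\phi .
\]
Next, $p|_{s=1}=0$, $\psi_t|_{s=0}=0$ and $\eta_t=v$, so
\[
\int_\Omega\tau\cdot\psi_t=-\int_\Omega p\cdot\psi_{st}=\int_\Omega v\cdot\psi_s+(\alpha,\psi_s|_{t=0})+\int_\Omega(\eta-p)\cdot\psi_{st}.
\]
The last integral is $O(n^{-1/2})$ by \eqref{e:energy}. Adding the two identities gives
\[
\int_\Omega\cA(\gamma_n)\cdot\varphi_t=\int_\Omega\cB(\gamma_n)\cdot\varphi_s+\Xi_0(\alpha,\beta,\varphi)+O(n^{-1/2}).
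\]
Now apply Theorem \ref{t:young} to $\gamma_n$. Taking for $F$ the components of $\cA$ and $\cB$ yields \eqref{e:weak}. Taking $F=|\cdot|^2$ and $a=1$ yields \eqref{e:adm}.
\end{proof}

Both proofs work without change in any dimension.

\subsection{Regular solutions and an example}\label{s:ex}

We finish by showing that the second construction follows the classical motion.

\begin{prop}\label{p:reg}
Let $(\bar\eta,\bar\sigma)$ be a solution of \eqref{e:pde}--\eqref{e:bc} of class $C^4(\overline\Omega)$ with $\bar\sigma\ge0$ and $\bar\sigma_t\le c\bar\sigma$ for some constant $c\ge0$. Then the velocities $v$ of \eqref{e:ode} converge to $\bar\eta_t$ in $C([0,T];X)$ as $n\to\infty$.
\end{prop}

The hypotheses on $\bar\sigma$ hold if $\bar\sigma\ge c_0s$ for some $c_0>0$, because $\bar\sigma_t$ vanishes at $s=0$.

\begin{proof}
Constants may now depend on $(\bar\eta,\bar\sigma)$ and $c$, but not on $n$. Put $\bar\tau=\bar\eta_s$, $\bar f=-(\bar\sigma\bar\tau)_s$ and $\omega=\bar\tau\times\bar\tau_t$, so that $\omega\times\bar\tau=\bar\tau_t$. The formula
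\[
L\zeta=\omega\times\zeta+\int_s^1\omega_s\times\zeta\,dr
\]
defines bounded operators on $X$ that are $C^1$ in $t$. If $\zeta$ is Lipschitz and $\zeta(1)=0$, then $(L\zeta)(1)=0$ and $(L\zeta)_s=\omega\times\zeta_s$. Hence $L\bar\eta=\bar\eta_t$, and $(f,Lp)=0$ by \eqref{e:parts} and Lemma \ref{l:law}.

Let $z=\eta-\bar\eta$ and $u=v-L\eta=z_t-Lz$. Both vanish at $t=0$. Since $z_t=u+Lz$ and $u_t=\bar f-f-Lz_t-L_tz$, we have
\begin{equation}\label{e:r1}
\tfrac12\big(\|u\|^2+\|z\|^2\big)_t\le(\bar f,u)-(f,u)+C\big(\|u\|^2+\|z\|^2\big).
\end{equation}
From $(f,Lp)=0$ we get
\begin{equation}\label{e:r2}
-(f,u)=-(f,v)+(f,L(\eta-p))\le-\tfrac n2(\rho^2)_t+Cn\rho^2 .
\end{equation}
Put $y=p-\bar\eta$, so that $\|z-y\|=\rho$, and let
\[
Q=-(\bar f,y)=\int_0^1\bar\sigma(1-\bar\tau\cdot\tau)\,ds\ge0 .
\]
As $\bar\tau\cdot(\omega\times y_s)=-\bar\tau_t\cdot y_s$, integration by parts gives
\[
(\bar f_t,y)+(\bar f,Ly)=\int_0^1\bar\sigma_t\,\bar\tau\cdot y_s\,ds=-\int_0^1\bar\sigma_t(1-\bar\tau\cdot\tau)\,ds\ge-cQ .
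\]
Therefore
\begin{equation}\label{e:r3}
(\bar f,u)=(\bar f,z)_t-(\bar f_t,z)-(\bar f,Lz)\le(\bar f,z)_t+cQ+C\rho .
\end{equation}
Set $S=\frac12(\|u\|^2+\|z\|^2+n\rho^2)$ and $E=S-(\bar f,z)$. Then $E(0)=0$ and $S+Q\le E+C\rho$. Adding \eqref{e:r1}--\eqref{e:r3} and using \eqref{e:energy}, we obtain
\[
E_t\le C(S+Q+\rho)\le CE+C'n^{-1/2}.
\]
By Gr\"onwall's lemma $E\le Cn^{-1/2}$, and hence $S\le Cn^{-1/2}$. Thus $\|v-\bar\eta_t\|=\|u+Lz\|\le Cn^{-1/4}$.
\end{proof}

For example, if $g=0$, the rotating straight string
\[
\bar\eta=(1-s)(\cos t,\sin t,0),\qquad\bar\sigma=s-\tfrac12s^2
\]
satisfies these hypotheses. For its initial data, the solution from the second proof has velocity $\bar\eta_t$, while the solution from the first proof has velocity zero. In particular, the weak-strong uniqueness discussed in \cite[Remark 3.6]{SV} does require conditions beyond Definition \ref{d:sol}.

\end{document}
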